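\documentclass[10pt]{amsart}
\usepackage{amscd,amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\rm Emb}(I,M)}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\la}{\langle [}
\newcommand{\ra}{]\rangle}
\newcommand{\n}{\underline{n}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sinha's models for spaces of knots: an elementary proof}
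\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sinha's theorem that the space of knots with fixed
ends in a manifold of dimension at least four has a mapping space model and a
cosimplicial model, both built from completed configuration spaces. One
explicit formula compares these models with Goodwillie's tower of punctured
knots. Convergence of that tower, for which the original proof relies on the
disjunction theorem of Goodwillie and Klein, is derived from general position
and the Blakers--Massey and Hurewicz theorems. The argument covers
four-manifolds with any fundamental group, and recovers the Goodwillie--Klein
connectivity estimate for knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the space $\E$ of embedded intervals with prescribed ends in a
smooth $m$-manifold $M$ with boundary. Sinha \cite{Si09} described it in two
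ways: as the limit of spaces $AM_n$ of aligned maps between completed
configuration spaces, and through a cosimplicial space $\C^\bullet$. Both
descriptions pass through Goodwillie's approximations
$\alpha_n\colon\E\to P_n$ by punctured knots. We recall all of these below and
give a new proof of the main results of \cite{Si09}, Theorems 5.4, 5.5 and 6.1
there, in the following form. Write $\wt{\Tot}_n$ for the $n$th totalization of
a fibrant replacement.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item For every $M$ and every $n\le\infty$, the spaces $P_n$, $AM_n$ and
$\wt{\Tot}_n\C^\bullet$ are weakly equivalent. The equivalence $P_n\to AM_n$
takes $\alpha_n$ to the evaluation map $ev_n$.
\item If $m\ge4$, then $ev_n\colon\E\to AM_n$ is $n(m-3)$-connected for
$n\ge1$. In particular $ev_\infty$ is a weak equivalence, and $\E$ is weakly
equivalent to $\wt{\Tot}\,\C^\bullet$.
\end{enumerate}
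\end{theorem}

The original proof has three substantial ingredients, and we replace each of
them. The deepest is the convergence of the tower $P_n$, due to Goodwillie and
Klein \cite{GK}, whose proof uses Poincar\'e embeddings, surgery and
concordance theory. An elementary argument of Goodwillie, explained in
\cite{SV}, applies only when $m\ge5$. In Section~\ref{S:cut} we reach $m=4$ by
adding a homology calculation and a remark about the fundamental group. The
second ingredient is that completing a configuration space does not change its
homotopy type, which is proved in \cite{Si04} by a local analysis of strata. We
get it from a partition of unity. The third is a zig-zag of diagrams, passing
through spaces which mix knots with configurations in the Hausdorff metric, and
followed by a homotopy which identifies the evaluation map. We instead write
down a map $\Phi\colon P_n\to AM_n$ for which $\Phi\alpha_n$ is equal to $ev_n$.

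There are more categorical routes to cosimplicial models. One was indicated in
\cite[Section 5]{GKW} and worked out by Shi \cite{Sh}; for sources of higher
dimension see Haya Enriquez \cite{HE}. These also take convergence from the
work of Goodwillie, Klein and Weiss. Mu\~noz-Ech\'aniz \cite{ME} has recently
outlined a proof of convergence in every handle codimension at least three, by
corrugation, transversality and handle trading, with the full proof to appear
later. Our argument is confined to arcs, and needs neither corrugation nor
handle trading.

\subsection{Definitions, conventions and standard tools}\label{S:conv}

Give $M$ a Riemannian metric. Fix distinct points $y_0,y_1\in\partial M$, an
inward unit vector at $y_0$ and an outward one at $y_1$. Let
$[n]=\{0,\dots,n\}$ and $\n=\{1,\dots,n\}$. Choose intervals $J_s=(a_s,b_s)$
with $\frac13<a_0<b_0<a_1<b_1<\cdots<\frac23$, and put
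$J_S=\bigcup_{s\in S}J_s$.

\begin{definition}
For finite $S$, let $E_S$ be the space of $C^1$ embeddings of $I-J_S$ in $M$,
of constant speed on each component, with the given positions and directions at
$0$ and $1$. Thus $E_\emptyset=\E$. Let
$P_n=\holim_{\emptyset\ne S\subseteq[n]}E_S$, let $P_\infty$ be the limit of the
tower of fibrations $P_{n+1}\to P_n$, and let $\alpha_n\colon\E\to P_n$ be the
canonical map.
\end{definition}

We may drop the condition on speed, require smoothness, and require $(0,1)$ to
map to $\Int M$. None of this changes the weak homotopy type of the diagram
$E_\bullet$, as one sees by reparametrizing, smoothing, and pushing in along a
collar. For these smooth embeddings we use two classical facts \cite{Ce,Pa}.
\begin{itemize}
\item[(E1)] Restriction to a union of closed subintervals is a fibration.
\item[(E2)] Shortening a component of the domain at a free end is a weak
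equivalence. So is replacing a component with two free ends by the unit tangent
vector at any one of its points.
\end{itemize}
The first is the isotopy extension theorem. The second holds because a compact
family of arcs can be shrunk along itself until it is nearly linear in charts,
and then straightened.

A cube of spaces is $c$-cartesian if the map from its initial space to the
homotopy limit of the others is $c$-connected, and $c$-cocartesian is defined
dually. A map of $k$-cubes is regarded as a $(k+1)$-cube. We use the following
formal rules \cite[Section 1]{Go}. If $\U\to\V$ and $\V$ are $c$-cartesian, so
is $\U$. If a composite $\U\to\V\to\W$ is $c$-cartesian and $\V\to\W$ is
$(c+1)$-cartesian, then $\U\to\V$ is $c$-cartesian. A map of cubes is
$c$-cartesian if and only if its cube of homotopy fibers is, over each point of
the initial space of the target. We also use the following cases of the higher
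Blakers--Massey theorems and their dual.

\begin{theorem}[{\cite[Theorems 2.3, 2.5, 2.6]{Go}}]\label{T:BM}
Let $\U$ be a $k$-cube of spaces, with $k\ge1$, and let $c\ge0$.
\begin{enumerate}
\item If all square faces of $\U$ are homotopy pushouts and all edges are
$(c+1)$-connected, then $\U$ is $(1+kc)$-cartesian.
\item If each face of dimension $d\ge1$ is $(d(c+2)-1)$-cocartesian, then $\U$
is $(1+kc)$-cartesian.
\item If each face of dimension $d\ge1$ is $d$-cartesian, then $\U$ is
$(2k-1)$-cocartesian.
\end{enumerate}
\end{theorem}

Let $F$ be a functor from the nonempty faces of a polytope to spaces. Its
homotopy limit is the space of compatible families of maps
$\sigma\to F(\sigma)$, one for each face $\sigma$. Adjoining the faces one at a
time builds this space by a tower of fibrations. Each fiber is the space of
extensions over $\sigma$ of a given map $\partial\sigma\to F(\sigma)$. A map of
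such towers is a weak equivalence if it is one on every fiber, empty or not. We
call this arguing \emph{face by face}.

We write points of $\Delta^n$ as $0=t_0\le t_1\le\dots\le t_{n+1}=1$. The
barycentric coordinates are the gaps $t_{s+1}-t_s$ for $s\in[n]$, and
$\Delta^S$ is the face on which the gaps outside $S$ vanish. A point of $P_n$
is then a compatible family of maps $f_S\colon\Delta^S\to E_S$.

\subsection{Acknowledgements}

Several of the ideas used here come from earlier work. Voli\'c \cite{Vo} used a
self-map of the simplex to evaluate points of $P_n$ on configurations, in order
to define configuration space integrals. Our $\Phi$ is an explicit version of
his device, and what we add is a direct proof that it is an equivalence.
Lemma~\ref{L:faces} is a light bulb trick, close to Kosanovi\'c's analysis of
the layers of the tower \cite{Ko20}, and Corollary~\ref{C:tower} is known from
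\cite{GW}. Its use to sharpen a crude estimate follows \cite{SV}. That general
position controls homology in dimension four goes back to Vassiliev \cite{Va};
see also Weiss \cite{We}. Lemmas~\ref{L:gen} and~\ref{L:central} are versions
of facts found in the work of Dax \cite{Da}, Gabai \cite{Ga} and Kosanovi\'c
\cite{Ko21}. We prove all of these statements in the form in which we need
them.

\section{Heuristic understanding of the proof}

This section is only motivation. A point of $P_n$ is a family of punctured
knots, and we want to evaluate it at $n$ points of $I$. There are $n+1$
punctures, so the points avoid at least one of them. We therefore choose a
member of the family which is punctured only where there are no points. All the
punctures are in use exactly when there is one point between each consecutive
pair. There, evaluation is the usual equivalence between punctured knots and
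configurations. This is why $\Phi$ is an equivalence.

For convergence, let one subarc of a knot move while the others stay fixed. In
a four-manifold, meeting $k$ given arcs is a condition of codimension $2k$. So
the cube obtained by allowing or forbidding these crossings is highly
cocartesian. The dual Blakers--Massey theorem says the same with $P_n$ in place
of the space of knots. Comparing the two cubes shows that $\alpha_n$ is a
homology equivalence in a range.

That comparison does not see the loops in which one strand of a knot spins
around another. To apply the Hurewicz theorem we must show that these loops act
trivially on the first relative homology group. A spinning takes place near an
arc joining the two strands, and any parallel arc serves equally well. The same
comparison of cubes, applied to many parallel arcs, shows that the group is
generated by classes which avoid one of them. The spinning fixes each such
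class.

\section{Convergence of Goodwillie's cutting method}\label{S:cut}

\begin{theorem}\label{T:conv}
If $m\ge4$ and $n\ge1$, then $\alpha_n$ is $n(m-3)$-connected.
\end{theorem}

If $y_0$ and $y_1$ lie in different components, then $\E$ and $P_1$ are empty.
Otherwise choose a smooth knot $e$ with $e((0,1))\subset\Int M$. By (E1) and
(E2), we may require all embeddings to agree with $e$ outside
$[\frac15,\frac45]$.

We therefore work throughout this section with an arbitrary $m$-manifold $N$
without boundary and a proper smooth embedding $e\colon(0,1)\to N$. We let
$E_S=E_S(N)$ be the space of smooth embeddings of $(0,1)-J_S$ which agree with
$e$ outside $[\frac15,\frac45]$, and write $E=E_\emptyset$. Any other point of
$E$ may take over the role of $e$.

Let $Q_1,\dots,Q_r$, with $r\ge0$, be disjoint properly embedded one-manifolds
in $N$ which miss $e$. For $A\subseteq\underline r$ put
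$N_A=N-\bigcup_{i\notin A}Q_i$.

\subsection{Retracting a free end}

\begin{lemma}\label{L:faces}
Consider a face of dimension $k+1\ge2$ of the cube $(S,A)\mapsto E_S(N_A)$,
where $S\subseteq[n]$. Suppose that $0\in[n]$ is one of its directions, and
that $S\ne\emptyset$ at its initial vertex. Then this face is
$k(m-3)$-cartesian.
\end{lemma}

\begin{proof}
Let $s>0$ be the least element of $S$ at the initial vertex, and let $v$ be the
largest direction of the face in $\{0,\dots,s-1\}$. No interval between $J_v$
and $J_s$ is cut out anywhere on this face, so $D=[b_v,a_s]$ is a component of
the domain whenever $v\in S$. Regard the face as a map $\U\to\V$ of $k$-cubes
in the direction $v$, and form $\W$ from $\V$ by discarding $D$ from each
domain. The composite $\U\to\W$ shortens a free end, so it is an equivalence at
each vertex. It suffices to show that $\V\to\W$ is $(1+k(m-3))$-cartesian.

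Fix $h$ in the initial space of $\W$. The fibers over $h$ are spaces of
embeddings of $D$ in certain open subsets of $N$, so they are naturally
equivalent to the unit tangent bundles of these subsets. The subsets are
obtained from the largest one by deleting some of $k$ disjoint properly
embedded one-manifolds, each of the form $h(J_u)$ or $Q_i$. Their cube has
homotopy pushout squares and $(m-2)$-connected edges, so it is
$(1+k(m-3))$-cartesian by Theorem~\ref{T:BM}(1). So is the cube of unit tangent
bundles, since these are pulled back from the final vertex.
\end{proof}

\begin{corollary}\label{C:tower}
For $n\ge1$, the map $P_{n+1}\to P_n$ is $n(m-3)$-connected.
\end{corollary}

\begin{proof}
It is a homotopy base change of
$E_{\{n+1\}}\to\holim_{\emptyset\ne S\subseteq[n]}E_{S\cup\{n+1\}}$.
\end{proof}

Since $\alpha_n$ factors through all later stages, Theorem~\ref{T:conv} will
follow once we know that the connectivity of $\alpha_n$ tends to infinity.

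\subsection{Moving only one interval}

\begin{definition}
For $S\subseteq\n$, let $X_S=X_S(N)$ be the fiber of $E_S\to E_{S\cup\{0\}}$
over the restriction of $e$. Put $X=X_\emptyset$, $Z=X_{\n}$ and
$L=\holim_{S\ne\emptyset}X_S$.
\end{definition}

Thus $Z$ is a space of arcs $\overline{J_0}\to N$, and $X_S$ is the open
subspace of arcs which miss $e(J_s)$ for all $s\in\n-S$. A point of $L$ is a
simplex of such arcs, and $X\subset L$ consists of the constant simplices.

The space $P_n$ is the homotopy pullback of
\[
E_{\{0\}}\longrightarrow\holim_{\emptyset\ne S\subseteq\n}E_{S\cup\{0\}}
\longleftarrow\holim_{\emptyset\ne S\subseteq\n}E_S .
\]
The right-hand map is a fibration by (E1), so we may replace $P_n$ by the
strict pullback $P$, and $\alpha_n$ by the inclusion $E\subset P$. A point of
$P$ is a pair $(g,f)$, where $g\in E_{\{0\}}$ and $f$ is a simplex of arcs
filling the gap of $g$. Both $E$ and $P$ fiber over $E_{\{0\}}$, which is weakly
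contractible by (E2). Hence the inclusion of fibers
\begin{equation}\label{E:fiber}
(L,X)\longrightarrow(P,E)
\end{equation}
is a weak equivalence of pairs.

Define $(n+r)$-cubes by
\[
\X(S,A)=X_S(N_A),\qquad
\Y(S,A)=\holim_{S\subseteq S'\subseteq\n,\ S'\ne\emptyset}X_{S'}(N_A).
\]
The natural inclusion $\X\to\Y$ is an equivalence where $S\ne\emptyset$. Where
$S=\emptyset$, it is the inclusion $X\subset L$ for the manifold $N_A$.

\begin{lemma}\label{L:cubes}
Let $m\ge4$ and $k\ge1$.
\begin{enumerate}
\item Every $k$-dimensional face of $\X$ is $(k(m-2)-1)$-cocartesian.
\item Every $k$-dimensional face of $\Y$ is $k$-cartesian, and therefore
$(2k-1)$-cocartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The face consists of its final space $W$ and the intersections of $k$ open
subsets $U_i\subset W$, where $U_i$ is the set of arcs missing the $i$th of $k$
disjoint one-manifolds. The homotopy colimit of the intersections is weakly
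equivalent to $\bigcup U_i$. An arc outside this union meets all $k$
one-manifolds, at $k$ distinct interior points. By transversality, a generic
$d$-parameter family contains no such arc if $d+k<k(m-1)$. So the pair
$(W,\bigcup U_i)$ is $(k(m-2)-1)$-connected.

(2) A face with $S\ne\emptyset$ at its initial vertex is equivalent to a cube of
fibers, in the direction $0$, of a face in Lemma~\ref{L:faces}. So it is
$k$-cartesian. For the other faces we use downward induction on $k$. A face
whose directions include all of $\n$ is cartesian, by the definition of $\Y$.
Otherwise, adjoining a missing direction in $\n$ gives a map from our face to a
parallel face on which $S\ne\emptyset$. This map is $(k+1)$-cartesian by
induction and its target is $k$-cartesian, so its source is $k$-cartesian. The
last assertion is Theorem~\ref{T:BM}(3).
\end{proof}

Part (1) and Theorem~\ref{T:BM}(2) show that $X\to L$ is
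$(1+n(m-4))$-connected. This is Goodwillie's argument, and it proves
Theorem~\ref{T:conv} for $m\ge5$. For the rest of the section let $m=4$. We know
so far that $X\to L$ and $X\to Z$ are $1$-connected.

\subsection{Spinning one strand around another}

\begin{definition}
A \emph{spinning} is a loop $e_\theta$ in $E$ of the following kind. There is a
chart $\R\times\R^3\subset N$ which the base knot $e_0$ meets in exactly two
lines $\R\times0$ and $\R\times p$, both contained in $e_0((0,\frac14))$. The
loop moves the second line through the graphs of maps
$h_\theta\colon\R\to\R^3-0$, all equal to $p$ outside a compact set, and fixes
the rest of the knot. A \emph{rung} is a segment $x\times[0,p]$ with $x\in\R$.
\end{definition}

The homotopy class of this loop depends only on the class of $h$ in
$\pi_2(\R^3-0)$. That class has a representative in any convex neighborhood of
$[0,p]$. So \emph{a spinning can be performed within any neighborhood of any
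one of its rungs}.

Let $\Gamma\subseteq\pi_1X=\pi_1E$ be the kernel of $\pi_1X\to\pi_1Z$.

\begin{lemma}\label{L:gen}
The group $\Gamma$ is generated by loops which are freely homotopic in $E$ to
spinnings.
\end{lemma}

\begin{proof}
Put a null-homotopy $D^2\to Z$ of a loop in $X$ in general position. Finitely
many of its arcs then lie outside $X$. Each of these crosses $e(J_{\n})$ once,
with independent tangents. The loop is a product of conjugates of small loops
around the corresponding points of $D^2$.

Near such a crossing, choose a chart which meets the singular knot in just the
two strands, the fixed one being $\R\times0$ and the moving one a graph over
it. Using a bump function, make the small loop stationary outside a short
interval about the crossing. Its arcs are $C^1$-close to the singular one, so
up to reparametrization it is now a loop of graphs missing $\R\times0$. A change
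of coordinates, linear on each $x\times\R^3$, turns the base graph into
$\R\times p$. Finally, precompose the loop with a diffeomorphism of $(0,1)$,
supported in $(\frac15,\frac45)$, so that both strands have parameters below
$\frac14$. Such a diffeomorphism is linearly isotopic to the identity.
\end{proof}

Given a spinning $\gamma$, take its base knot as $e$. Any finite set of rungs
can serve as the one-manifolds $Q_i$. To see this, delete $e((0,\frac14])$ from
$N$ and reparametrize the rest of $e$ by $(0,1)$, changing nothing on
$[\frac13,1)$. This does not alter $L$ or the $X_S$, and what remains of each
rung is properly embedded and misses the knot.

Let $(L^i,X^i)\subset(L,X)$ be the pair defined by arcs which miss the $i$th
rung. The inclusions $L^i\subset L$ and $X^i\subset X$ are edges of $\Y$ and
$\X$, so they are $1$-connected. The arcs occurring in a compact set
$C\subset L^i$ all miss some neighborhood of that rung. Perform $\gamma$ in this
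neighborhood, and let $g_\theta\in E_{\{0\}}$ be the restriction of $e_\theta$.
Then
\begin{equation}\label{E:spin}
(g_0,f)\longmapsto(g_\theta,f)
\end{equation}
is a homotopy from the inclusion $C\to P$ to itself. It keeps $C\cap X^i$ in
$E$, and if $e\in C$ it carries $e$ around $\gamma$.

\begin{lemma}\label{L:central}
The group $\Gamma$ is central in $\pi_1E$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a spinning. Every element of $\pi_1(E,e)$ is represented by a
loop in $X^i$, and \eqref{E:spin} shows that $\gamma$ commutes with it. Now
apply Lemma~\ref{L:gen}.
\end{proof}

\subsection{Assembling the proof in dimension four}

\begin{proposition}\label{P:acyclic}
For $j<n$ and every local system $\A$ on $P$, we have $H_j(P,E;\A)=0$.
\end{proposition}

\begin{proof}
We fix $n$ and use induction on $j$, for all $(N,e)$ at once. Each component of
$P$ contains exactly one component of $E$, so we may restrict attention to the
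component of $e$. Let $\pi$ be its fundamental group, $\wt P$ its universal
cover, and $\wt E\subset\wt P$ the preimage of $E$. Put
\[
G=H_j(\wt P,\wt E)=H_j(L,X;\Z\pi).
\]
The chain complex of $(\wt P,\wt E)$ is free over $\Z\pi$, and by induction it
is exact below degree $j$. So $H_j(P,E;\A)=G\otimes_{\Z\pi}\A$, and we must
show that $G=0$.

Take any $n$-dimensional face of the pair of cubes $(\Y,\X)$, and a local
system on the final space of that face of $\Y$. Form the total complex of the
cube of relative chains, in which a vertex $d$ steps from the final one is
shifted up by $d$. Both cubes are $(2n-1)$-cocartesian by Lemma~\ref{L:cubes},
so
\begin{equation}\label{E:tot}
\text{the total complex has no homology in degrees below $2n$.}
\end{equation}
We apply this twice.

\smallskip
\emph{The coinvariants $G_\Gamma$ vanish.} Take $r=0$ and the whole $n$-cube,
with coefficients $\Z[\pi_1Z]$. Only the initial vertex has any relative
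homology. Since $j+n<2n$, we get $H_j(L,X;\Z[\pi_1Z])=0$. The group $\pi_1X$
surjects onto both $\pi$ and $\pi_1Z$, so $\pi_1Z$ is the quotient of $\pi$ by
the image of $\Gamma$. The vanishing group is therefore $G_\Gamma$.

\smallskip
\emph{The group $\Gamma$ acts trivially on $G$.} Acting trivially is invariant
under conjugation, so by Lemma~\ref{L:gen} it suffices to treat a spinning
$\gamma$. Take its base knot as $e$, and $n$ distinct rungs as
$Q_1,\dots,Q_n$. Use the face $S=\emptyset$, whose final vertex is $(L,X)$, with
coefficients $\Z\pi$. By \eqref{E:fiber} and the inductive hypothesis for the
manifolds $N_A$, no vertex has relative homology below degree $j$. Hence the
$j$th homology of the total complex is the cokernel of
\[
\bigoplus_{i=1}^nH_j(\wt L^i,\wt X^i)\longrightarrow G,
\]
where tildes denote preimages in $\wt P$. By \eqref{E:tot}, this map is onto.

The space $\wt L^i$ is path-connected, because $L^i\to P$ is $1$-connected. So
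any class in the $i$th summand is carried by a compact path-connected set
$\wt C\subset\wt L^i$ containing a chosen lift $\tilde e$ of $e$. Lift
\eqref{E:spin} to a homotopy starting at the inclusion $\wt C\to\wt P$. It ends
at a lift of the same map which sends $\tilde e$ to $\gamma\tilde e$. Since
$\wt C$ is connected, this lift is the restriction of the deck transformation
$\gamma$. The homotopy keeps $\wt C\cap\wt X^i$ in $\wt E$, so $\gamma$ fixes
the image of our class in $G$. These images generate $G$.

\smallskip
Together, the two statements give $G=G_\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Only $m=4$ remains. Let $n\ge3$ and keep the notation above. The space $\wt E$
is connected. Its fundamental group is the kernel of $\pi_1X\to\pi_1L$, which
lies in $\Gamma$ and so is abelian by Lemma~\ref{L:central}. Thus
\[
\pi_1\wt E=H_1(\wt E)=H_2(\wt P,\wt E)=0.
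\]
By Proposition~\ref{P:acyclic} and the relative Hurewicz theorem, $\alpha_n$ is
$(n-1)$-connected. This tends to infinity, and Corollary~\ref{C:tower}
completes the proof.
\end{proof}

\section{Completions of configuration spaces}\label{S:comp}

From now on $M$ has any dimension, and $E_S$ is as in Section~\ref{S:conv}. The
definitions in this section are Sinha's.

\subsection{Definitions and homotopy type}

\begin{definition}
Embed $M$ in a Euclidean space. Let $C_k$ be the space of $k$-tuples
$(x_1,\dots,x_k)$ of distinct points of $\Int M$, and set $x_0=y_0$ and
$x_{k+1}=y_1$. For distinct indices consider the coordinates
\[
x_i\in M,\qquad u_{ij}=\frac{x_j-x_i}{|x_j-x_i|},\qquad
r_{ijl}=\frac{|x_j-x_i|}{|x_l-x_i|}\in[0,\infty].
\]
Let $C_k[M,\partial]$ be the closure of $C_k$ in all of these coordinates, and
let $C_k\la M,\partial\ra$ be its closure in the coordinates $x_i$ and $u_{ij}$
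alone. A prime indicates that a tangent direction $v_i$ is given at each $x_i$,
the first and last being the prescribed ones.

The cosimplicial space $\C^\bullet$ has $\C^k=C'_k\la M,\partial\ra$. Its $i$th
coface repeats $(x_i,v_i)$ and sets $u_{i,i+1}=v_i$. Its codegeneracies forget a
point.
\end{definition}

Let $h$ be a $C^1$ map to another submanifold of a Euclidean space. The
difference quotients $d_{ij}=(h(x_j)-h(x_i))/|x_j-x_i|$ extend continuously over
either completion, with value $Dh(u_{ij})$ where $x_i=x_j$. On the open set
where no $d_{ij}$ vanishes, $h$ therefore induces a map of completions, with
coordinates
\begin{equation}\label{E:induced}
h(x_i),\qquad d_{ij}/|d_{ij}|,\qquad r_{ijl}\,|d_{ij}|/|d_{il}|.
\end{equation}
For an embedding $h$ this map is defined everywhere and depends continuously on
$h$. We call it $ev(h)$, letting $Dh$ act on the tangent directions. In
particular, the completions do not depend on the ambient embedding.

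\begin{theorem}\label{T:comp}
The inclusions of $C_k$ in $C_k[M,\partial]$ and in $C_k\la M,\partial\ra$ are
weak equivalences. The same holds with primes.
\end{theorem}

\begin{proof}
Let $\overline C$ be either completion. Embed $M$ neatly in a half-space $H$. A
tubular neighborhood gives a smooth retraction $\rho$ onto $M$ which sends
interior points of $H$ to interior points of $M$.

Let $z=(x,u,r)\in\overline C$ and $0<\varepsilon<1$. For $w\in(\Int H)^k$ put
$w_0=y_0$, $w_{k+1}=y_1$ and $\ell_{ij}=\langle w_j-w_i,u_{ij}\rangle$. Let
$V(z,\varepsilon)$ be the set of $w$ such that, for all distinct indices,
\[
|w_i-x_i|<\varepsilon,\qquad \ell_{ij}>(1-\varepsilon)|w_j-w_i|,\qquad
\Bigl|\arctan\frac{\ell_{ij}}{\ell_{il}}-\arctan r_{ijl}\Bigr|<\varepsilon .
\]
The last condition is omitted for $C_k\la M,\partial\ra$. The $\ell_{ij}$ are
affine in $w$ and positive by the second condition, so $V(z,\varepsilon)$ is
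convex. It is nonempty, since it contains every point of $C_k$ close enough to
$z$. For fixed $w$, the conditions are open in $(z,\varepsilon)$. A partition of
unity on $\overline C\times(0,1)$ thus gives a continuous choice of
$w(z,\varepsilon)\in V(z,\varepsilon)$.

Each $w(z,\varepsilon)$ is a configuration of distinct points of $\Int H$, and
its coordinates tend uniformly to those of $z$ as $\varepsilon\to0$. By
\eqref{E:induced}, $\rho$ induces a retraction onto $\overline C$ of a
neighborhood of $\overline C$ in the completion for $H$. This retraction takes
configurations of distinct interior points into $C_k$. So on any compact subset
of $\overline C$, the maps $\rho\,w(-,\varepsilon)$ for small $\varepsilon$ form
a homotopy which starts at the inclusion and lies in $C_k$ for all
$\varepsilon>0$. It follows that every map
$(D^d,\partial D^d)\to(\overline C,C_k)$ deforms as a map of pairs into $C_k$.

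The primed inclusions are obtained by pulling back a product of sphere bundles.
\end{proof}

With (E2), this gives the following.

\begin{corollary}\label{C:eval}
Let $\#S=k+1$. Evaluation at one point in each of the $k$ inner components of
$I-J_S$ is a weak equivalence $E_S\to\C^k$.
\end{corollary}

\subsection{The associahedron and aligned strata}

Let $K_{n+2}\subset C_n[I,\partial]$ be the closure of the increasing
configurations, with all tangent directions taken to be positive. This is
Stasheff's associahedron: it is homeomorphic to a polytope, whose open faces
are the sets on which a given collection of the ratios, and no others, vanish
\cite[Theorem 4.19]{Si04}. Such a vanishing pattern is recorded by a planar
rooted tree $T$ with leaves $0,\dots,n+1$, and contracting edges enlarges the
closed face $K_T$. The branches at the root divide the leaves into consecutive
\emph{blocks}. At a point with pattern $T$, we have $x_i=x_j$ exactly when $i$
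and $j$ lie in one block. Let $S(T)\subseteq[n]$ be the set of $s$ for which $s$
and $s+1$ lie in different blocks.

\begin{definition}
A point of $C'_n[M,\partial]$ with pattern $T$ is \emph{aligned} if
$v_i=v_j=u_{ij}$ whenever $i<j$ lie in one block. Let $C^\alpha_T$ be the
closure of the set of such points. Let $AM_n$ be the space of maps
$K_{n+2}\to C'_n[M,\partial]$ which send each $K_T$ into $C^\alpha_T$.
\end{definition}

Let $z\in K_T$, and let $h$ embed a neighborhood in $I$ of the points of $z$,
with the prescribed behavior at $0$ and $1$. Then
\begin{equation}\label{E:aligned}
ev(h)(z)\in C^\alpha_T.
\end{equation}
This follows from \eqref{E:induced} on the open face, and by continuity on the
closed one. In particular, evaluation defines $ev_n\colon\E\to AM_n$.

\begin{lemma}\label{L:strata}
Let $T$ have $k+2$ blocks. There is a contractible space $\Lambda_T$ with
\[
K_T\cong K_{k+2}\times\Lambda_T,\qquad
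C^\alpha_T\cong C'_k[M,\partial]\times\Lambda_T,
\]
where the first projections keep one point of each block. If
$K_T\subseteq K_{T'}$, then $C^\alpha_T\subseteq C^\alpha_{T'}$.
\end{lemma}

\begin{proof}
Call a ratio internal if its three indices lie in one block, and let
$\Lambda_T$ be the image of $K_T$ under the internal ratios. At an aligned
point $\xi$ with pattern $T$, every other coordinate either is one of the
constants $0,1,\infty$ or repeats, up to sign, a coordinate of the configuration
of blocks. These rules define a closed embedding of
$C'_k[M,\partial]\times\Lambda_T$ in the space of all coordinates.

To see that $\xi$ lies in its image, approximate $\xi$ by configurations $x$. If
$i<j$ lie in a block with direction $v$, then
$\langle x_j-x_i,v\rangle/|x_j-x_i|$ tends to $1$. Translate the numbers
$\langle x_i,v\rangle$, block by block, to fixed successive positions in $I$,
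with the first number at $0$ and the last at $1$. The resulting configurations
converge to a point of the open face of $K_T$ with the same internal ratios as
$\xi$.

Conversely, take $z$ in that open face and any point of $C'_k$. Evaluating short
arcs with these positions and directions on $z$ gives an aligned point with the
internal ratios of $z$. Such points are dense in
$C'_k[M,\partial]\times\Lambda_T$, which proves the second homeomorphism. They
lie in $C^\alpha_{T'}$ by \eqref{E:aligned}, which proves the last statement.
The same reasoning for increasing configurations in $I$ gives the first
homeomorphism. So $\Lambda_T$ is a retract of $K_T$, and is contractible.
\end{proof}

The facet of $K_{n+2}$ on which $n$ and $n+1$ form a block is a copy of
$K_{n+1}$, and forgetting the $n$th point identifies the aligned strata of its
faces with those for $n-1$. Restriction to this facet is therefore a fibration
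$AM_n\to AM_{n-1}$. The limit of these is $AM_\infty$.

\section{The mapping space model}\label{S:map}

For nonempty $S\subseteq[n]$, let $\C_S\subseteq\C^n$ be the image of the
iterated coface corresponding to $\Delta^S\subseteq\Delta^n$. It is a copy of
$\C^{\#S-1}$. Let $B_n=\holim_S\C_S$, which is the space of maps
$\Delta^n\to\C^n$ sending each $\Delta^S$ into $\C_S$.

\begin{theorem}\label{T:map}
There are weak equivalences $\Phi\colon P_n\to AM_n$ and
$\overline\Phi\colon P_n\to B_n$ which commute with restriction from $n$ to
$n-1$. Moreover, $\Phi\alpha_n=ev_n$.
\end{theorem}

\subsection{Evaluating a family of punctured knots}

For $t\in\Delta^n$ and $s\in[n]$, let
\[
\lambda_s(t)=\max\bigl(0,\ \min(a_s-t_s,\ t_{s+1}-b_s)\bigr).
\]
This is positive exactly when $\overline{J_s}\subset(t_s,t_{s+1})$. If $s$ is
the least index with $t_{s+1}>b_s$, then either $s=0$ or $t_s\le b_{s-1}$, so
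$\lambda_s(t)>0$. We may therefore define $\varphi(t)\in\Delta^n$ to be the
point whose barycentric coordinates are proportional to the $\lambda_s(t)$. The
map $\varphi$ sends each face $\Delta^S$ into itself.

For $f\in P_n$ and $w$ in the interior of $\Delta^S$, write $f^w=f_S(w)$. The
punctured knot $f^{\varphi(t)}$ is defined near every $t_i$. Let
$q\colon K_{n+2}\to\Delta^n$ forget the ratios.

\begin{definition}
For $z\in K_{n+2}$ and $t\in\Delta^n$, set
\[
\Phi(f)(z)=ev\bigl(f^{\varphi(qz)}\bigr)(z),\qquad
\overline\Phi(f)(t)=ev\bigl(f^{\varphi(t)}\bigr)(t).
\]
\end{definition}

Consider the closed set of $t$ for which $\varphi(t)\in\Delta^S$ and no $t_i$
lies in $J_S$. Over it we may use $f_S(\varphi(t))$ in place of
$f^{\varphi(t)}$. These finitely many closed sets cover $\Delta^n$, so both
formulas are continuous. The map $\Phi(f)$ is aligned by \eqref{E:aligned}, and
$\overline\Phi(f)$ sends $\Delta^S$ into $\C_S$. Both formulas commute with
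restriction, since on the face $t_n=1$ we have $\lambda_n=0$ and the other
$\lambda_s$ are those for $\Delta^{n-1}$. If $f$ comes from a knot, then every
$f^w$ is a restriction of that knot, so $\Phi\alpha_n=ev_n$.

\subsection{Comparing the models face by face}

\begin{proof}[Proof of Theorem~\ref{T:map}]
The restriction of $\overline\Phi(f)$ to $\Delta^S$ depends only on $f_S$, so we
may argue face by face. Let $S=\{s_0<\dots<s_k\}$ and fix a map
$\beta\colon\partial\Delta^S\to E_S$. A point of $\Delta^S$ is given by the
positions $\tau_1\le\dots\le\tau_k$ of its inner blocks. In these coordinates
the box
\[
R=[b_{s_0},a_{s_1}]\times\dots\times[b_{s_{k-1}},a_{s_k}]
\]
lies in the interior of $\Delta^S$. For $t\in\Delta^S$, the point $\varphi(t)$
is interior to $\Delta^S$ exactly when $t$ is interior to $R$. So outside
$\Int R$ the map $\overline\Phi(f)|_{\Delta^S}$ is determined by $\beta$. The map
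of fibers is therefore a composite
\[
{\rm Map}_\partial(\Delta^S,E_S)\to{\rm Map}_\partial(R,E_S)\to
{\rm Map}_\partial(R,\C_S)\to{\rm Map}_\partial(\Delta^S,\C_S),
\]
where in each term the boundary values are fixed and determined by $\beta$.

The first arrow is composition with
$\varphi\colon(R,\partial R)\to(\Delta^S,\partial\Delta^S)$. As a self-map of
$(\Delta^S,\partial\Delta^S)$, the map $\varphi$ is linearly homotopic to the
identity. Its restriction to $R$ thus has degree one by excision, and is a
homotopy equivalence of pairs. The second arrow applies evaluation at $t$ over
each $t\in R$, which is a weak equivalence by Corollary~\ref{C:eval}. The third
extends by a fixed map on $\Delta^S-\Int R\cong\partial R\times I$. So all three
arrows are weak equivalences, and hence so is $\overline\Phi$.

For $\Phi$, consider the commutative square
\[
\begin{CD}
P_n @>{\Phi}>> AM_n=\holim_TC^\alpha_T\\
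@V{\overline\Phi}VV @VVV\\
B_n @>{q^*}>> \holim_T\C_{S(T)}.
\end{CD}
\]
The right-hand map forgets ratios. It is a weak equivalence because each
$C^\alpha_T\to\C_{S(T)}$ is one, by Lemma~\ref{L:strata} and
Theorem~\ref{T:comp}.

It remains to treat $q^*$ (compare \cite{LTV}). Build its target by adjoining
the subcomplexes $q^{-1}(\Delta^S)$ one at a time. Among the faces with
$S(T)=S$ there is a largest, obtained by contracting all internal edges not at
the root. So $q^{-1}(\Delta^S)$ is obtained from $q^{-1}(\partial\Delta^S)$ by
attaching this face $K_{k+2}\times\Lambda_T$ along
$\partial K_{k+2}\times\Lambda_T$. On fibers, $q^*$ is composition with
\[
(K_{k+2},\partial K_{k+2})\times\Lambda_T\longrightarrow
(\Delta^S,\partial\Delta^S).
\]
This is a homotopy equivalence of pairs, because $\Lambda_T$ is contractible and
$K_{k+2}\to\Delta^k$ is a homeomorphism on interiors. So $q^*$ is a weak
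equivalence, and hence so is $\Phi$.
\end{proof}

\section{The cosimplicial model}\label{S:cos}

Let $\mathbf\Delta_n$ be the full subcategory of the simplex category on
$[0],\dots,[n]$. Let $\G_n$ be the functor from nonempty subsets of $[n]$ to
$\mathbf\Delta_n$ which identifies $S$ with $[\#S-1]$ in order. By definition,
$B_n=\holim\,\C^\bullet\circ\G_n$.

We use two standard facts from \cite[Chapters X and XI]{BK}. The tower
$\wt{\Tot}_n\C^\bullet$ is weakly equivalent to the tower
$\holim_{\mathbf\Delta_n}\C^\bullet$. Restriction along a functor $\G$ preserves
homotopy limits if $\G$ is left cofinal, meaning that each category
$\G\downarrow c$ has contractible nerve. The next lemma is Theorem~6.7 of
\cite{Si09}, with a shorter proof.

\begin{lemma}\label{L:cofinal}
The functor $\G_n$ is left cofinal.
\end{lemma}

\begin{proof}
The category $\G_n\downarrow[d]$ is the face poset of the simplicial complex
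$Y_{n,d}$ whose simplices are the graphs of nondecreasing maps from nonempty
subsets of $[n]$ to $[d]$. We show by induction on $n$ that $Y_{n,d}$ is
contractible for $d\le n$. The complex $Y_{0,0}$ is a point. For $n>0$, we
obtain $Y_{n,d}$ from $Y_{n-1,d}$ by attaching, for each $j\le d$, a cone with
apex $(n,j)$ on the subcomplex $Y_{n-1,j}$. Attaching the cone with $j=d$ gives
a contractible complex. Each of the others is attached along a contractible
subcomplex, since $j\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:map} and Lemma~\ref{L:cofinal} give weak equivalences
\[
AM_n\xleftarrow{\ \Phi\ }P_n\xrightarrow{\ \overline\Phi\ }B_n\longleftarrow
\holim_{\mathbf\Delta_n}\C^\bullet\simeq\wt{\Tot}_n\C^\bullet,
\]
with $\Phi\alpha_n=ev_n$. They are equivalences of towers of fibrations, so they
pass to the limit. This proves (1). For $m\ge4$, Theorem~\ref{T:conv} shows that
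$ev_n$ is $n(m-3)$-connected. Each homotopy group of the tower then stabilizes
to that of $\E$, so $ev_\infty$ is a weak equivalence. This proves (2).
\end{proof}

\end{document}
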